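\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{point}[thm]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\step}[1]{\medskip\noindent{\it Step (#1)}:}

\begin{document}
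\title{Products of twisted flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_1,\dots,P_r$ and $Q_1,\dots,Q_r$ be Brauer--Severi varieties of dimension $n-1$. Consider their varieties of flags of a fixed type $(d_1,\dots,d_s)$, and put $d=\gcd(n,d_1,\dots,d_s)$. Suppose that the $dP_i$ and the $dQ_i$ generate the same subgroup $H$ of the Brauer group, and that $P_i$ and $Q_i$ generate the same subgroup modulo $H$. We prove that the two products of flag varieties then have the same class in the Grothendieck ring, provided $d$ is invertible. This holds over any noetherian base. Over a field in which $n$ is invertible, the converse holds up to renumbering if $d$ is a prime power or $r=1$. Hogadi's theorem on conics and Brauer--Severi surfaces covers $n\le 3$, $(d_1,\dots,d_s)=(1)$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{point}[Notation]
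Let $S$ be a noetherian scheme, $M(S)$ the Grothendieck ring of finite type $S$-schemes, and $\LL$ the class of the affine line. Fix integers $0<d_1<\dots<d_s<n$ with $s\ge1$, and put
$$d=\gcd(n,d_1,\dots,d_s).$$
For a Brauer--Severi scheme $P/S$ of relative dimension $n-1$, let $\Fl(P)$ be the scheme of flags of linear subspaces of $P$ of dimensions $d_1-1,\dots,d_s-1$. We also write $P$ for the class of $P$ in $\Br(S)$. We put $(a)_x=1+x+\dots+x^{a-1}$, and $\binom{a}{b}_x$ is the Gaussian binomial coefficient.
\end{point}

\noindent We prove the following theorem.

\begin{thm}\label{main}
Let $P_1,\dots,P_r$ and $Q_1,\dots,Q_r$ be Brauer--Severi schemes of relative dimension $n-1$ over $S$. Consider the two statements below.
\begin{enumerate}
\item[(i)] The classes $dP_i$ and the classes $dQ_i$ generate the same subgroup $H$ of $\Br(S)$. Moreover, after renumbering the $Q_i$, the classes $P_i$ and $Q_i$ generate the same subgroup of $\Br(S)/H$ for each $i$.
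\item[(ii)] $[\prod_i\Fl(P_i)]=[\prod_i\Fl(Q_i)]$ in $M(S)$.
\end{enumerate}
If $d$ is invertible on $S$, then {\rm(i)} implies {\rm(ii)}.

If $S$ is regular and integral with function field $K$, then {\rm(ii)} implies {\rm(i)} for the $p$-primary parts of the classes, for every prime $p\ne\operatorname{char}K$. In particular {\rm(ii)} implies {\rm(i)} if $n\neq0$ in $K$ and either $d$ is a prime power or $r=1$.
\end{thm}

We count $1$ as a prime power. For $d=1$, condition (i) just says that the $P_i$ and the $Q_i$ generate the same subgroup, and (i) $\Rightarrow$ (ii) holds over every $S$. For $d>1$ the class of the product is a finer invariant, since it remembers the individual factors modulo $H$.

Koll\'ar \cite{conics} began the study of such relations with products of conics. Hogadi \cite{hogadi} treated products of conics and of Brauer--Severi surfaces over a base, with the converse in characteristic zero. Tabuada \cite{tabuada} obtained necessary conditions for equality of classes in characteristic zero, including for twisted Grassmannians. Lin, Sechin and Shinder \cite[Theorem 1.2 and \S1.3]{lss} proved analogous relations for Chow motives, up to adding Tate motives. Their Conjecture 1.1 is the implication (i) $\Rightarrow$ (ii) over a field for $r=1$ and $\Fl(P)=P$, so it is a special case of (\ref{main}).

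Hogadi also shows that his products are birational. In higher dimension this leads to the following problem.

\begin{conj}[Amitsur \cite{amitsur}]\label{conj}
Brauer--Severi varieties of the same dimension which generate the same subgroup of $\Br(k)$ are birational.
\end{conj}

\noindent The known cases include:
\begin{enumerate}
\item cyclic algebras \cite{amitsur} and solvable crossed products \cite{roquette};
\item classes which differ by a factor $-1$ or $2$ (see \cite{tregub});
\item degree not a prime power \cite{kollar}.
\end{enumerate}
Krashen \cite{krashen} studies the corresponding question for twisted Grassmannians. For a single factor, (\ref{main}) answers its analogue in the Grothendieck ring, for flags of every type.

\begin{rem}
We do not prove (\ref{conj}), and we construct no new birational maps. For $d>1$, birationality does not even imply (ii). For example, let $D$ be a quaternion division algebra over $\Q$. The variety of lines in the Brauer--Severi variety of $M_2(D)$ is a rational quadric, but by (\ref{main}) its class differs from that of the split quadric.

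The theorem leaves three further points open. We do not prove the converse for $p$-primary classes in characteristic $p$, nor the direct implication when the characteristic divides $d$. When $d$ has several prime factors, we do not know whether (ii) forces a single renumbering that works for all of them.
\end{rem}

Section \ref{bs} compares two Brauer--Severi varieties. Section \ref{grass} passes to Grassmannians by cutting the endomorphisms of the tautological subspace according to their eigenvalues. In both sections we show that the difference of two classes is killed by elements generating the unit ideal. Section \ref{proof} deduces the theorem by the exchange argument of \cite{hogadi}.

\section{Preliminaries on the Grothendieck ring}

\begin{point}(Restricted Grothendieck groups).
A variety is a reduced quasi-projective scheme over a field, possibly reducible. Fibres and products carry the reduced structure. Two schemes are \emph{piecewise isomorphic} if they can be cut into finitely many reduced locally closed pieces which are isomorphic in pairs. Constructible sets are regarded as varieties up to piecewise isomorphism.

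Let $Z$ be a $k$-variety. A $k$-scheme $W$ \emph{lies over} $Z$ if $Z$ has a point in each residue field of $W$. For noetherian $W$, this means that $W$ can be cut into pieces which admit morphisms to $Z$. For a noetherian $k$-scheme $S$, let $M^Z(S)$ be the Grothendieck group of finite type $S$-schemes lying over $Z$. Thus $[X]=[X']$ in $M^Z(S)$ if and only if $X\sqcup W$ and $X'\sqcup W$ are piecewise isomorphic for some $W$ lying over $Z$.

The group $M^Z(S)$ is an $M(S)$-module. It has pull-backs, and push-forwards along finite type morphisms. It maps to $M(S)$, and to $M^{Z'}(S)$ if $Z$ lies over $Z'$.
\end{point}

\begin{prop}[cf.\ \cite{hogadi}]\label{pointwise}
An element of $M(S)$ or $M^Z(S)$ is zero if it is zero over every residue field of $S$. Two finite type $S$-schemes with piecewise isomorphic fibres are piecewise isomorphic.
\end{prop}
\begin{proof}
The pieces, the isomorphisms between them and their morphisms to $Z$ extend from a generic point of $S$ to an open subset of $S_{\rm red}$. Conclude by noetherian induction.
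\end{proof}

\begin{point}(Uniform families).
A morphism $\Phi\to Z$ of $k$-varieties is \emph{uniform} if, for every extension $F/k$, all its fibres over $F$-points of $Z$ are piecewise isomorphic. Write $\Phi_F$ for any such fibre.

If a variety $W$ lies over $Z$, cut it into pieces mapping to $Z$ and pull back $\Phi$. Call the result $W\ltimes\Phi$. By (\ref{pointwise}) it is determined, up to piecewise isomorphism over $W$, by its fibres $\Phi_{\kappa(w)}$. We obtain homomorphisms
$$\ltimes\,\Phi:M^Z(F)\to M^\Phi(F).$$
This operation is the reason for working with restricted groups. Two such operations commute when both are defined. Also $(W\ltimes\Phi)\ltimes\Psi=W\ltimes(\Phi\ltimes\Psi)$, and $\Phi\ltimes\Psi$ is again uniform over $Z$.

We will often use the following consequence of (\ref{pointwise}). Suppose that $[W]=[W']$ in $M^Z(F)$, and that $[\Phi_{F'}]=[\Phi'_{F'}]$ in $M^{Z'}(F')$ for all $F'/F$ with $Z(F')\ne\emptyset$. Then
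\begin{equation}\label{transport}
[W\ltimes\Phi]=[W'\ltimes\Phi']\quad\text{in }M^{Z'}(F).
\end{equation}
\end{point}

\begin{point}(Twisted spaces).
A \emph{twisted space} of class $\alpha\in\Br(k)$ is a finite-dimensional vector space $V$ over $k^{\rm sep}$ with a semilinear Galois action twisted by a $2$-cocycle representing $\alpha$. One of dimension $N$ exists if and only if $\ind\alpha\mid N$, and it is then unique up to isomorphism. If $W$ has class $\gamma$, then $\Hom(W,V)$ has class $\alpha-\gamma$. The algebra $\End(V)$ and the Grassmannians of $V$ descend to $k$. We put
$$G_\alpha(c,N)=\Gr(c,V),\qquad P_\alpha(N)=\PP(V),\qquad N=\dim V,$$
and write $\Fl_\alpha$ for $\Fl(P_\alpha(n))$.

For $0\le c\le N$, the variety $G_\alpha(c,N)$ has an $F$-point if and only if $\ind\alpha_F\mid c$. Its $F$-points form a single orbit under the units of $\End(V)_F$. When $\alpha$ is understood, $M_e(F)$ denotes the Grothendieck group of those $F$-varieties on whose residue fields the index of $\alpha$ divides $e$. This is a group of the form $M^Z(F)$. It does not change if $\alpha$ is replaced by another generator of $\langle\alpha\rangle$.

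A variety built naturally from a twisted space of dimension $e$ gives a uniform family, by applying the construction to the tautological subspace on a Grassmannian. In particular $W\ltimes G_\alpha(c,e)$ is defined whenever the index of $\alpha$ divides $e$ on $W$. A \emph{tower of class $\alpha$} is a variety of the form $G_\alpha(c_1,N_1)\ltimes\dots\ltimes G_\alpha(c_l,N_l)$. For example, up to piecewise isomorphism,
\begin{equation}\label{flagtower}
\Fl_\alpha=G_\alpha(d_1,n)\ltimes G_\alpha(d_2-d_1,n-d_1)\ltimes\cdots.
\end{equation}

If $\ind\alpha\mid t$ and $t\mid N$, then $V$ is a sum of $N/t$ twisted spaces of dimension $t$. The resulting relative cell decomposition (see \cite{karpenko}) cuts $G_\alpha(c,N)$ into vector bundles, and gives
\begin{equation}\label{cells}
[G_\alpha(c,N)]=\sum_{c_1+\dots+c_{N/t}=c}\LL^{\sum_{i<j}(t-c_i)c_j}\prod_i[G_\alpha(c_i,t)]
\end{equation}
in $M_c(k)$. If $t\mid c$, the terms with all $c_i\in\{0,t\}$ add up to $\binom{N/t}{c/t}_{\LL^{t^2}}$. For $c=1$ the formula reads $[P_\alpha(N)]=(N/t)_{\LL^t}[P_\alpha(t)]$.
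\end{point}

\noindent We write $R_E$ for Weil restriction along a finite separable extension $E/F$. The superscript ``free'' denotes the open set on which a finite group acts freely.

\begin{lem}\label{powers}
\begin{enumerate}
\item[(a)] If $[X]=[X']$ in $M^Z(E)$, then $[R_EX]=[R_EX']$ in $M^{R_EZ}(F)$.
\item[(b)] Let $[X]=[X']$ in $M_b(F)$, and let $C$ be a variety with an action of the symmetric group $S_j$. Then $(X^j\times C)^{\rm free}/S_j$ and $(X'^j\times C)^{\rm free}/S_j$ have the same class in $M_{bj}(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let a finite group $\Gamma$ act on a finite set $I$ and on a variety $C$. For a $\Gamma$-variety $\cX$ over $I\times C$ and a subset $A\subset I$, let $\cX^A$ be the product over $C$ of the parts of $\cX$ over the elements of $A$. Suppose that $\cX\sqcup\cW$ and $\cX'\sqcup\cW$ are equivariantly piecewise isomorphic over $I\times C$. We claim that $(\cX^I)^{\rm free}/\Gamma$ and $(\cX'^I)^{\rm free}/\Gamma$ have the same class. Indeed,
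$$((\cX\sqcup\cW)^I)^{\rm free}/\Gamma=\bigsqcup_A(\cX^A\times_C\cW^{I\setminus A})^{\rm free}/\Gamma_A,$$
where $A$ runs through the subsets of $I$ modulo $\Gamma$, and $\Gamma_A$ is the stabilizer. Up to piecewise isomorphism, the left side is the same for $\cX$ and $\cX'$. A term with $A\ne I$ is the construction of the claim for the smaller set $A$, the group $\Gamma_A$ and the base $\cW^{I\setminus A}$. The claim follows by induction on $|I|$.

Every variety used in this induction is piecewise a quotient of a subvariety of $(\cX\sqcup\cW)^I$ by a subgroup of $\Gamma$ acting freely.

In both (a) and (b), choose $W$ such that $X\sqcup W$ and $X'\sqcup W$ are piecewise isomorphic, with $W$ subject to the restriction in the hypothesis. For (a), take $C$ to be the spectrum of a Galois closure of $E$, with group $\Gamma$, and $I$ the set of embeddings of $E$. All varieties used lie over $R_E(X\sqcup W)$, hence over $R_EZ$.

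For (b), take $\cX=I\times C\times X$ with $|I|=j$. Over any residue field of a variety used, $X\sqcup W$ has a point in an \'etale algebra of degree $j$. So the index of $\alpha$ over that field divides $bj$.
\end{proof}

\section{Brauer--Severi varieties}\label{bs}

\begin{lem}\label{tori}
Let $T_0,\dots,T_l$ be $k$-tori split by a Galois extension with finite group $\Gamma$. Let $\chi_j$ be the character of $\Gamma$ on the cocharacter lattice $\Lambda_j$ of $T_j$, and suppose that $\sum c_j\chi_j=0$ with $c_j\in\Z$. Let $p$ be a prime and $u$ an integer prime to $p$. Let $F/k$ be an extension, and let $\xi\in H^1(F,T_0)$ satisfy $p\xi=0$. Then the torsors $\xi$ and $u^{c_0}\xi$ become isomorphic $F$-varieties after multiplication by $T_1\times\dots\times T_l$.
\end{lem}
\begin{proof}
Put $\Lambda=\bigoplus\Lambda_j$. Decomposing each $\Lambda_j\otimes\Q$ into irreducibles gives an isomorphism $\Lambda\otimes\Q\cong\bigoplus_\rho\rho^{m_\rho}$. So the ring $R=\prod_\rho{\rm Mat}_{m_\rho}(\Z)$ acts on $\Lambda\otimes\Q$, commuting with $\Gamma$. Choose a positive multiple $h$ of $p$ with $hR\subset p\End_\Gamma(\Lambda)$. After changing $u$ modulo $p$ we may assume that $u$ is prime to $h$.

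Let $g_0\in R$ act on $\Lambda_j$ by an integer congruent to $u^{c_j}$ modulo $h$. By hypothesis each block of $g_0$ has determinant $1$ modulo $h$. As ${\rm SL}_m(\Z)\to{\rm SL}_m(\Z/h)$ is onto, there is $g\in\prod_\rho{\rm SL}_{m_\rho}(\Z)$ with $g-g_0\in hR$. Then $g$ preserves $\Lambda$ and has determinant $1$, so it is an automorphism of $\prod T_j$. Since $g\equiv g_0$ modulo $p\End_\Gamma(\Lambda)$, it carries the torsor $(\xi,0,\dots,0)$ to $(u^{c_0}\xi,0,\dots,0)$.
\end{proof}

\noindent The fibration in Step (2) below is Roquette's \cite{roquette}; see also \cite{krashen,kollar}. The treatment of the cyclic case goes back to \cite{amitsur}.

\begin{thm}\label{sb}
Let $k$ be any field, let $\alpha\in\Br(k)$ be $p$-primary, and let $\alpha'=u\alpha$ with $p\nmid u$. Then $[P_\alpha(N)]=[P_{\alpha'}(N)]$ in $M_1(k)$ for every multiple $N$ of $\ind\alpha$.
\end{thm}
\begin{proof}
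In this proof $n$ denotes the index of $\alpha$. We use induction on $n$, the case $n=1$ being trivial. We may assume $u>0$.

\step{1} By (\ref{cells}) it is enough to show that $\delta=[P_\alpha(n)]-[P_{\alpha'}(n)]$ is zero. The two projections of $P_\alpha(n)\times P_{\alpha'}(n)$ give $(n)_\LL\,\delta=0$, so $\LL^n\delta=\delta$.

Suppose that $\delta\ne0$. The group $M_1$ commutes with filtered unions of fields. By Zorn's lemma we may therefore replace $k$ by a maximal separable algebraic extension over which $\delta\neq0$. By induction the index is still $n$. The theorem now holds for $\alpha_F$ and $u$, for every finite separable extension $F\ne k$.

Let $J\subset M(k)$ be the ideal spanned by the varieties which map to $\Spec F$ for such an $F$. Then $J\delta=0$.

\step{2} Let $E/k$ be a separable field extension of degree $m>1$, and put $T_E=R_E\Gm/\Gm$. For any $F/k$ we have
$$H^1(F,T_E)=\ker(\Br(F)\to\Br(E\otimes F)).$$
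Write $U(\beta)$ for the torsor corresponding to $\beta$. Let $N_0$ be a multiple of $\ind\alpha_E$, and put $X=R_EP_{\alpha_E}(N_0)$. We claim that
\begin{equation}\label{roq}
\frac{mN_0}{n}\,\delta=[X\ltimes U(\alpha)]-[X\ltimes U(\alpha')]\quad\text{in }M_1(k).
\end{equation}

The algebra of class $\alpha$ and degree $mN_0$ contains $E$. So its twisted space is a sum $V=\bigoplus_{i\in I}V_i$, indexed by the embeddings of $E$, with $\dim V_i=N_0$. For $\emptyset\neq A\subset I$, let $O_A\subset\PP(V)$ be the locus where exactly the components in $A$ are nonzero. Define $O'_A$ in the same way for $\alpha'$.

If $A\ne I$, the field of definition $k_A$ of $A$ is larger than $k$. The closure of $O_A$ is a Brauer--Severi variety of class $\alpha$ over $k_A$, and it is the union of the $O_{B}$ with $B\subset A$. By Step (1) and induction on $|A|$, we get $[O_A]=[O'_A]$ in $M_1(k_A)$. Hence
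$$[O_I]-[O'_I]=[P_\alpha(mN_0)]-[P_{\alpha'}(mN_0)]=(mN_0/n)_{\LL^n}\,\delta=\frac{mN_0}{n}\,\delta .$$

The projection $O_I\to X$ is a $T_E$-torsor. Its fibre over an $F$-point is the open orbit in the linear span of $m$ conjugate points. That span has Brauer class $\alpha_F$, so the fibre is $U(\alpha_F)$, for a suitable sign convention. Thus $[O_I]=[X\ltimes U(\alpha)]$. Likewise $[O'_I]=[X'\ltimes U(\alpha')]$, where $X'=R_EP_{\alpha'_E}(N_0)$. By Step (1) and Lemma \ref{powers}(a), $[X]=[X']$ in $M^X(k)$. This proves (\ref{roq}).

\step{3} The right side of (\ref{roq}) vanishes in two cases.

If $p\nmid m$, then $\alpha$ splits on $X$, so both torsors are trivial. Taking $N_0=n$ gives $m\delta=0$.

If $E/k$ is cyclic of degree $p$ with generator $\sigma$, then the cyclotomic unit $1+\sigma+\dots+\sigma^{u-1}$ is an automorphism of $T_E$. It acts on $H^1(F,T_E)$ as multiplication by $u$, so $U(\alpha_F)\cong U(\alpha'_F)$ as varieties.

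Suppose that the absolute Galois group of $k$ is a pro-$p$ group. Then a separable maximal subfield of the division algebra of $\alpha$ contains a cyclic extension $E$ of degree $p$. Taking $N_0=n/p$ gives $\delta=0$, a contradiction. So $k$ has a separable extension of degree $m>1$ prime to $p$, and $m\delta=0$. It remains to show that a power of $p$ kills $\delta$.

\step{4} If $k$ has a cyclic extension of degree $p$, then Step (3) with $N_0=n$ gives $p\delta=0$. This covers the cases $\operatorname{char}k=p$ and $p=2$. Indeed, in these cases the nonzero group $\Br(k)[p]$ is generated by cyclic algebras of degree $p$, by the theorems of Teichm\"uller and Merkurjev (see \cite{gs}).

So let $p$ be odd and invertible. Put $k_1=k(\mu_p)$ and $\Delta={\rm Gal}(k_1/k)$. Since $\alpha_{k_1}\neq0$, the group $\Br(k_1)[p]$ is nonzero. By the Merkurjev--Suslin theorem \cite{ms} it is generated by symbols $(a,b)$. As $(a,a)=0$, the space $H^1(k_1,\Z/p)$ has dimension at least $2$. It is a sum of eigenspaces for $\Delta$, because $|\Delta|$ divides $p-1$. Two independent eigenvectors define a Galois extension of $k$ with group $\Gamma=\F_p^2\rtimes\Delta$, where $\Delta$ acts diagonally.

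Let $\Gamma$ act on the affine plane $\Pi=\F_p^2$. Let $\mathcal L$ be the set of lines, $D$ the set of directions, and $I$ the set of lines parallel to the first axis. The $\Gamma$-set $I$ defines a field $E$ of degree $p$. Consider the maps
$$\Pi\to I,\qquad \Pi\times D\to\mathcal L,\qquad \Pi\times D\times D\to\mathcal L\times D,$$
obtained by taking the line through a given point in a given direction. Each corresponds to an inclusion $B\subset B'$ of \'etale algebras. Let $K_1,K_2,K_3$ be the three tori $R_{B'}\Gm/R_B\Gm$, and let $\chi_0,\dots,\chi_3$ be the characters of $T_E,K_1,K_2,K_3$.

Let $\pi$ and $1+\theta$ be the permutation characters of $\Pi$ and $D$. The functions of sum zero on $\Pi$ are the direct sum, over the directions, of the functions of sum zero on the set of lines in that direction. So $\mathcal L$ has character $\pi+\theta$. Therefore
$$\chi_0+\chi_1=\pi-1,\qquad\chi_2=(\pi-1)\theta,\qquad\chi_3=(\pi-1)\theta(\theta+1).$$
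A diagonal matrix fixes either $2$ or $p+1$ directions, so $(\theta-1)(\theta-p)=0$. It follows that
$$p\chi_0+p\chi_1-(p+2)\chi_2+\chi_3=0.$$
Apply Lemma \ref{tori} to this relation, noting that $u^p\equiv u\pmod p$. Apply it also to $T_0=T_1=T_E$ and the relation $\chi_0-\chi_0=0$. Then (\ref{roq}) with $N_0=n$ gives
\begin{equation}\label{kill}
[K_1][K_2][K_3]\cdot p\delta=0,\qquad [T_E]\cdot p\delta=0.
\end{equation}

\step{5} Let $k\subset F\subset F'$ be finite separable field extensions, with $[F:k]=f$ and $[F':F]=p$. Let $T$ be the $F$-torus $R_{F'/F}\Gm/\Gm$. We claim that
$$[R_FT]\equiv(p)_{\LL^f}\pmod J.$$
The functor $R_F$ is additive modulo $J$, because the mixed terms correspond to nonempty proper sets of embeddings of $F$, and none of these is Galois stable. The complement of $T$ in $\PP^{p-1}_F$ is a union of varieties $Y$, each defined over a separable extension $F''\ne F$. The variety $R_FY$ maps to $R_F\Spec F''$, which is finite \'etale and has no $k$-point. So $[R_FY]\in J$. Thus $[R_FT]\equiv[R_F\PP^{p-1}]\equiv\sum_{i<p}[R_F\mathbb A^i]$, which proves the claim.

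In particular $[T_E]\equiv(p)_\LL$. By (\ref{kill}), $\LL^p$ then acts as the identity on $p\delta$.

The translations along a line act transitively on its points, and each orbit of the translation group on lines has size $p$. So each $K_i$ is a product of tori $R_FT$ as above, with $p\mid f$. Each such factor acts on $p\delta$ as multiplication by $p$. By (\ref{kill}), a power of $p$ kills $\delta$. Together with Step (3) this gives $\delta=0$.
\end{proof}

\section{Grassmannians}\label{grass}

\noindent We first show how to split off a Brauer--Severi factor.

\begin{lem}\label{factor}
Let $n=mm'$ with $\gcd(m,m')=1$, and suppose that some $d_j$ is prime to $m$. Let $\beta,\gamma\in\Br(k)$ satisfy $\ind\beta\mid m$ and $\ind\gamma\mid m'$. Put $P=P_\beta(m)$. Then
$$[\Fl_{\beta+\gamma}]=[P]\cdot\Theta_\gamma\quad\text{in }M^P(k),$$
where $\Theta_\gamma$ is a $\Z[\LL]$-linear combination of towers of class $\gamma$. The coefficients and the shapes of these towers depend only on $m,m',d_1,\dots,d_s$.
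\end{lem}
\begin{proof}
Put $e=d_j$ and $X=\Fl_{\beta+\gamma}$. The class $\beta$ splits on $X$, as its index there divides both $e$ and $m$. The two projections of $X\times P$ give
$$(m)_\LL[X]=[P][\Fl_\gamma].$$
The polynomials $(m)_\LL$ and $(em')_\LL$ generate the unit ideal of $\Z[\LL]$. So it suffices to write $(em')_\LL[X]$ in the required form.

Let $V$ have class $\beta+\gamma$ and dimension $n$. Over a field $F$ with $\ind\gamma_F\mid c$, let $W_c$ have class $\gamma$ and dimension $c$. Let $I_c\subset\PP(\Hom(W_c,V))$ be the locus of injective maps. Cutting this projective space according to the kernel gives
$$(cm')_{\LL^m}[P]=\sum_{b=1}^{c}[G_\gamma(c-b,c)\ltimes I_b]\quad\text{in }M^P(F).$$
By induction on $c$, the class $[I_c]$ is $[P]$ times a combination of towers of class $\gamma$.

Now consider the pairs consisting of a flag in $X$ and a point $\varphi\in\PP(\Hom(W_{m'},U))$, where $U$ is the member of the flag of dimension $e$. Projection to $X$ shows that they have class $(em')_\LL[X]$.

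A pair in which $\varphi$ has rank $c$ is specified by four successive choices: the kernel of $\varphi$, a point of $I_c$, the subspace $U\supset\operatorname{im}\varphi$, and the rest of the flag. The kernel is a point of $G_\gamma(m'-c,m')$. Since $\beta$ splits on $I_c$, the last two choices form a tower of class $\gamma$. Substituting the formula for $[I_c]$ finishes the proof.
\end{proof}

\begin{thm}\label{gr}
Let $\alpha$ and $\alpha'$ generate the same subgroup of $\Br(k)$, and suppose that $\ind\alpha$ is invertible in $k$. Then $[G_\alpha(e,N)]=[G_{\alpha'}(e,N)]$ in $M_e(k)$, for all $e$ and all multiples $N$ of $\ind\alpha$.
\end{thm}
\begin{proof}
In this proof $n$ again denotes the index of $\alpha$. We use induction on the pair $(n,e)$ in lexicographic order, over all fields. Write $G=G_\alpha$ and $G'=G_{\alpha'}$.

\step{1} By (\ref{cells}), (\ref{transport}) and induction, we may assume that $N=n$ and $0<e<n$. Put
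$$\delta=[G(e,n)]-[G'(e,n)]\in M_e(k).$$
By induction and (\ref{pointwise}),
\begin{equation}\label{A}
[Z]\,\delta=0\quad\text{if $\ind\alpha<n$ on all residue fields of }Z.
\end{equation}
We also have
\begin{equation}\label{B}
\delta\ltimes G(c,e)=0\quad\text{in }M_{\gcd(c,e)}(k),\qquad 0<c<e.
\end{equation}
Indeed, $G(e,n)\ltimes G(c,e)$ is a variety of two-step flags, so it is piecewise isomorphic to $G(c,n)\ltimes G(e-c,n-c)$. By induction, $G'(e,n)\ltimes G(c,e)$ has the same class as $G'(e,n)\ltimes G'(c,e)$, hence as $G'(c,n)\ltimes G'(e-c,n-c)$. Now use induction and (\ref{transport}).

\step{2} We show that
\begin{equation}\label{C}
(e^2-1)_\LL\,\delta=0\qquad\text{if $e>1$ and $e\mid n$.}
\end{equation}
Let $U$ be a twisted space of class $\alpha$ and dimension $e$ over a field $F$. Then $\PP(\End(U)/F)$ is an ordinary projective space, of class $(e^2-1)_\LL$. We will cut it into uniform families, each of which kills $\delta$.

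Let $x$ be a point of this space, represented by an endomorphism of $U$. Its generalized eigenspaces are defined over $\kappa(x)^{\rm sep}$. There are three possibilities.
\begin{enumerate}
\item[(a)] Their dimensions are not all equal. Let $U_x$ be the sum of those of least dimension.
\item[(b)] Their dimensions are equal, and $x$ is not semisimple. The common dimension divides $e$, so it is invertible in $k$. Hence the eigenvalues are separable over $\kappa(x)$, and the nilpotent part of $x$ is defined over $\kappa(x)$. Let $U_x$ be its kernel.
\item[(c)] The endomorphism $x$ is semisimple, with $j\ge2$ eigenspaces of dimension $b=e/j$.
\end{enumerate}

In cases (a) and (b), $U_x$ is a nonzero proper subspace defined over $\kappa(x)$. The locus where $\dim U_x=c$ thus maps piecewise to $G(c,e)$, equivariantly for the units of $\End(U)$. So it has the form $G(c,e)\ltimes\Psi$ for a uniform family $\Psi$, and it kills $\delta$ by (\ref{B}).

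For case (c), fix $j$. Let $C$ be the variety of $j$-tuples of distinct points of $\mathbb A^1$ modulo affine transformations. For a twisted space $V$ put
$$Y(V)=(\Gr(b,V)^j\times C)^{\rm free}/S_j.$$
Let $Y_c(V)\subset Y(V)$ be the locus where the $j$ subspaces span a subspace of dimension $c\le e$. Then the locus (c) is piecewise isomorphic to $Y_e(U)$. Write $V_N,V'_N$ for twisted spaces of dimension $N$ and classes $\alpha,\alpha'$. Taking the span gives
\begin{equation}\label{span}
[Y_c(V_N)]=[G(c,N)\ltimes Y_c(V_c)],
\end{equation}
and similarly for $\alpha'$.

We claim that $[Y_c(V_N)]=[Y_c(V'_N)]$ in $M_e(F)$, for all $c$, all $N$ and all $F/k$ over which $V_N$ exists. Since $b<e$, the induction hypothesis and Lemma \ref{powers}(b) give $[Y(V_N)]=[Y(V'_N)]$ in $M_e(F)$. Now use induction on $c$. If $c=N$ or $c=e$, then $Y_c$ is the complement in $Y$ of the $Y_{c'}$ with $c'<c$, so the claim holds. If $c<e$ and $N$ is arbitrary, the claim follows from the case $N=c$ by (\ref{span}), (\ref{transport}) and the theorem for $G(c,N)$.

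Using the claim for $N=e$ and for $N=n$, we obtain
$$\delta\ltimes Y_e(V_e)=[Y_e(V_n)]-[G'(e,n)\ltimes Y_e(V'_e)]=[Y_e(V_n)]-[Y_e(V'_n)]=0.$$
This proves (\ref{C}).

\step{3} Suppose that $\delta\ne0$. Let $t$ be the least divisor of $\gcd(e,n)$ with the following property: there is a uniform family $\Phi\to G(e,n)$, on which the index of $\alpha$ divides $t$, such that
$$\varepsilon=\delta\ltimes\Phi\ne0\quad\text{in }M_t(k).$$
Such a $t$ exists, since we can take $\Phi=G(e,n)$ and $t=\gcd(e,n)$. The relations (\ref{A}), (\ref{B}) and (\ref{C}) hold for $\varepsilon$ too, in $M_t(k)$.

By the minimality of $t$, the element $\varepsilon$ is killed by every uniform family on which the index of $\alpha$ divides a proper divisor of $t$. So (\ref{cells}) gives
\begin{equation}\label{level}
\varepsilon\ltimes G(c,N)=\binom{N/t}{c/t}_{\LL^{t^2}}\varepsilon\qquad\text{if }t\mid c\text{ and }t\mid N.
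\end{equation}
The annihilator of $\varepsilon$ in the polynomial ring $\Z[\LL]$ is a proper ideal. Its elements therefore have a common zero $\lambda$ in a finite field, say of characteristic $\ell$. Put $x=\lambda^{t^2}$ and $a=e/t$. By (\ref{B}) and (\ref{level}),
\begin{equation}\label{zero}
\binom{a}{i}_x=0\qquad\text{for }0<i<a.
\end{equation}

\step{4} Suppose that $e\nmid n$. Then $a>1$, so $(a)_x=0$ and $x^a=1$. Write $n/t=va+w$ with $0<w<a$. Recall the identity
$$\prod_{0\le i<m}(1+x^iz)=\sum_ix^{i(i-1)/2}\binom{m}{i}_xz^i.$$
Together with (\ref{zero}), it gives
$$\prod_{0\le i<n/t}(1+x^iz)=(1+x^{a(a-1)/2}z^a)^v\prod_{0\le i<w}(1+x^iz).$$
Comparing the coefficients of $z^w$, we find $\binom{n/t}{w}_x=1$. But (\ref{A}) for $Z=G(tw,n)$ and (\ref{level}) give $\binom{n/t}{w}_x=0$. Hence $e\mid n$.

\step{5} Suppose that $t<e$. Then $(a)_x=0$ by (\ref{zero}), and $(e^2-1)_\lambda=0$ by (\ref{C}). The order of $\lambda$ divides both $et$ and $e^2-1$, so $\lambda=1$. Then $\ell$ divides both $a$ and $e^2-1$, which is impossible. Hence $t=e$.

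Let $q$ be a prime factor of $n/e$, and let $\alpha_q,n_q,e_q$ be the $q$-primary parts of $\alpha,n,e$. Apply (\ref{A}) to $Z=G_{\alpha_q}(e_q,n_q)$. Over any field where the index of $\alpha$ divides $e$, we can expand $Z$ by (\ref{cells}), with $e_q$ in place of $t$. On each term with some $0<c_i<e_q$, the index of $\alpha$ divides a proper divisor of $e$, so that term kills $\varepsilon$. Therefore
$$(n_q/e_q)_{\lambda^{e_q^2}}=0.$$
Thus the order of $\lambda$ is a power of $q$, and $\ell=q$ if $\lambda=1$. This determines $q$, so $n/e$ is a power of $q$. If $q$ divided $e$, we would also get $(e^2-1)_\lambda\ne0$, contrary to (\ref{C}). So $q\nmid e$.

Now $\alpha=\beta+\gamma$, where $\beta$ is $q$-primary of index $n/e$ and $\ind\gamma=e<n$. The index of $\alpha$ divides $e$ exactly where $\beta$ splits. So Lemma \ref{factor} gives
$$[G(e,n)]=[P_\beta(n/e)]\,\Theta_\gamma\quad\text{in }M_e(k),$$
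and likewise for $\alpha'=\beta'+\gamma'$. The first factors agree in $M_e(k)$ by Theorem \ref{sb}. We have $\Theta_\gamma=\Theta_{\gamma'}$ by induction and (\ref{transport}). Hence $\delta=0$, a contradiction.
\end{proof}

\begin{cor}\label{flags}
Let $d$ be invertible in $k$. If $\alpha$ and $\alpha'$ have index dividing $n$ and generate the same subgroup of $\Br(k)$, then $[\Fl_\alpha]=[\Fl_{\alpha'}]$ in $M(k)$.
\end{cor}
\begin{proof}
By (\ref{transport}), Theorem \ref{gr} extends to towers. In view of (\ref{flagtower}), this settles the case where $n$ is invertible.

Otherwise let $m$ be the largest power of $\operatorname{char}k$ dividing $n$. Since $d$ is invertible, some $d_j$ is prime to $m$. Apply Lemma \ref{factor}. Then use Theorem \ref{sb} for the factor $[P]$, and Theorem \ref{gr} for the towers in $\Theta_\gamma$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

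\noindent For the converse we count Tate summands in motives modulo $p$. This is the Tate trace of De Clercq and Qu\'eguiner-Mathieu \cite{dq}.

\begin{lem}\label{measure}
Let $F$ be a perfect field and $p\ne\operatorname{char}F$ a prime. There is an additive map $\tau:M(F)\to\Z[y]$ such that, for all $j\ge 0$:
\begin{enumerate}
\item[(a)] $\tau(\LL^j)=y^j$;
\item[(b)] $\tau(\LL^j[Z])=0$ if $Z$ is smooth and projective and all its closed points have degree divisible by $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider effective Chow motives over $F$, with the exponential characteristic inverted. There is an additive map from $M(F)$ to their Grothendieck group which sends a smooth projective variety to its motive. In characteristic zero this is due to Gillet and Soul\'e \cite{gillet}. In positive characteristic, motives with compact support are geometric and have localization triangles \cite{kelly}. Moreover effective geometric motives and effective Chow motives have the same Grothendieck group \cite{bondarko}.

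For a Chow motive $N$, let $\tau_j(N)$ be the rank over $\F_p$ of the intersection pairing
$$CH_j(N)/p\times CH^j(N)/p\to\F_p.$$
This rank is finite, because the pairing factors through geometric \'etale cohomology modulo $p$. It is additive in $N$. Put $\tau=\sum_j\tau_jy^j$. Both properties follow from the formula $\LL^j[Z]=[Z\times\PP^j]-[Z\times\PP^{j-1}]$.
\end{proof}

\begin{proof}[Proof of (\ref{main})]
Let $\alpha_i$ and $\beta_i$ be the Brauer classes of $P_i$ and $Q_i$.

\medskip\noindent (i) $\Rightarrow$ (ii):

\step{1} Condition (i) is stable under base change. By (\ref{pointwise}) we may assume that $S=\Spec k$. It is also inherited by the primary parts of the classes, with the same numbering. We pass from $(\alpha_i)$ to $(\beta_i)$ by replacing primary parts one prime at a time; all the intermediate classes have index dividing $n$. So we may assume that
$$\alpha_i=a_i+\gamma_i,\qquad\beta_i=b_i+\gamma_i,$$
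where $p$ is a prime factor of $n$, the $\gamma_i$ have order prime to $p$, and the $a_i,b_i$ are $p$-primary and satisfy (i).

\step{2} ($p\mid d$). We use induction on $r$, over all fields. By (i), $b_1\equiv ua_1$ modulo $\langle da_1,\dots,da_r\rangle$ for some $u$ prime to $p$. Since $p\mid d$, this can be written as
\begin{equation}\label{exch}
b_1=u'a_1+d\sum_{i\ge2}m_ia_i,\qquad p\nmid u'.
\end{equation}
Put $Y=\prod_{i\ge2}\Fl_{\alpha_i}$. On the residue fields of $Y$ we have $da_i=0$ for $i\ge2$, so $\alpha_1$ and $\beta_1$ generate the same subgroup there. By (\ref{flags}) and (\ref{pointwise}),
$$[\Fl_{\alpha_1}\times Y]=[\Fl_{\beta_1}\times Y].$$
On the residue fields of $\Fl_{\beta_1}$ we have $db_1=0$. By (\ref{exch}), $da_1$ then lies in $\langle da_2,\dots,da_r\rangle$. Hence $(a_i)_{i\ge2}$ and $(b_i)_{i\ge2}$ satisfy (i) over these fields. By induction and (\ref{pointwise}), $[\Fl_{\beta_1}\times Y]=[\prod_i\Fl_{\beta_i}]$.

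\step{3} ($p\nmid d$). Now (i) says that the $a_i$ and the $b_i$ generate the same $p$-group $A$. Let $m$ be the largest power of $p$ dividing $n$. Some $d_j$ is prime to $m$, so by Lemma \ref{factor} it is enough to prove that
$$\Big[\prod_iP_{a_i}(m)\Big]=\Big[\prod_iP_{b_i}(m)\Big].$$
Here we may renumber the two families independently. We use induction on $r$, and may assume $A\ne0$.

Some $b_i$, say $b_1$, is not in $pA$. Write $b_1=\sum m_ia_i$. Some $m_i$, say $m_1$, is then prime to $p$. Theorem \ref{sb}, applied on the residue fields of $\prod_{i\ge2}P_{a_i}(m)$, lets us replace the factor $P_{a_1}(m)$ by $P_{b_1}(m)$. On the residue fields of $P_{b_1}(m)$, the families $(a_i)_{i\ge2}$ and $(b_i)_{i\ge2}$ generate the same subgroup. Conclude by induction and (\ref{pointwise}).

\medskip\noindent (ii) $\Rightarrow$ (i) for $p$-primary parts:

\step{1} Since $S$ is regular and integral, $\Br(S)$ injects into $\Br(K)$. Choose an algebraic extension $k/K$ which splits the prime-to-$p$ parts of all the classes, and whose finite subextensions have degree prime to $p$. The $p$-primary part of $\Br(K)$ injects into $\Br(k)$. So we may assume that $S=\Spec k$ and that the $\alpha_i,\beta_i$ are $p$-primary. Put $X=\prod\Fl_{\alpha_i}$ and $Y=\prod\Fl_{\beta_i}$.

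\step{2} Put $d_0=0$. For a power $t$ of $p$, define
$$g_t(y)=\prod_{j=1}^s\binom{(n-d_{j-1})/t}{(d_j-d_{j-1})/t}_{y^{t^2}}\quad\text{if }t\mid d,\qquad g_t=0\quad\text{otherwise}.$$
Let $F/k$ be a perfect field, and put $t_i=\ind(\alpha_i)_F$ and $t'_i=\ind(\beta_i)_F$. We claim that $\tau[X_F]=\prod_ig_{t_i}$.

If some $t_i\nmid d$, then all closed points of $X_F$ have degree divisible by $p$, and both sides vanish. Otherwise every Grassmannian in (\ref{flagtower}) is defined over $F$, so $[\Fl_{\alpha_i}]$ is the product of their classes. Expand them by (\ref{cells}) with $t=t_i$. Any term containing a factor $G_{\alpha_i}(c,t_i)$ with $0<c<t_i$ is killed by $\tau$. The remaining terms give $\prod_ig_{t_i}$.

So (ii) implies $\prod g_{t_i}=\prod g_{t'_i}$. For $t\mid d$, the cyclotomic polynomial of order $nt$ divides $g_t$ exactly once, and it divides no $g_{t'}$ with $t'<t$. Thus the nonzero $g_t$ are multiplicatively independent. We conclude:
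\begin{enumerate}
\item[$(*)$] all the $t_i$ divide $d$ if and only if all the $t'_i$ do, and in that case $(t_i)$ and $(t'_i)$ agree up to order.
\end{enumerate}
This holds for imperfect $F$ too, since passing to the perfect closure does not change these indices.

\step{3} Let $Z$ be a product of twisted flag varieties. The kernel of $\Br(k)\to\Br(k(Z))$ is the image of ${\rm Pic}(Z_{k^{\rm sep}})$. That group is generated by the determinants of the tautological subspaces, and a subspace of dimension $c$ and class $\alpha$ contributes $\pm c\alpha$ (see \cite{amitsur,blanchet}). So the kernel for $X$ is $H=\langle d\alpha_1,\dots,d\alpha_r\rangle$.

Applying $(*)$ to $F=k(X)$ gives $d\beta_i\in H$ for all $i$. By symmetry, $H$ is also generated by the $d\beta_i$.

Let $H'\supset H$ be a finite subgroup of $\Br(k)$. Let $F$ be the function field of the product of $X$ with one Brauer--Severi variety for each element of $H'$. The kernel of $\Br(k)\to\Br(F)$ is $H'$, and all the $t_i$ divide $d$. Counting the indices equal to $1$ in $(*)$ gives
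$$\#\{i:\alpha_i\in H'\}=\#\{i:\beta_i\in H'\}.$$
By induction on $|H'|$, the number of $i$ with $\langle\alpha_i\rangle+H=H'$ therefore equals the number of $i$ with $\langle\beta_i\rangle+H=H'$. This gives the required renumbering.

\step{4} For $p\nmid d$, the second half of (i) puts no condition on the $p$-primary parts. So if $d$ is a prime power or $r=1$, a single renumbering works for all $p$. If moreover $n\ne0$ in $K$, this proves (i).
\end{proof}

\begin{rem}
Let $S$ be any noetherian scheme on which $n$ is invertible, and let $d$ be a prime power or $r=1$. By (\ref{main}) and (\ref{pointwise}), condition (ii) holds if and only if (i) holds over every residue field of $S$.
\end{rem}

\end{document}
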